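\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\hh{\mathbf{h}}

\begin{document}

\title{A short proof of the $\F$-decomposition for stochastic control\\
under progressive enlargement of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under a density hypothesis, Pham reduced a stochastic control problem with
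several marked default times to a backward induction of control problems in the
default-free filtration. We give a short proof of this theorem. On the product of
the sample space with the space of default histories, the conditional gains form
an upward directed family, and the induction follows by monotone convergence. No
topology on the controls and no measurable selection is involved. We assume that
two controls can be pasted and that the state responds locally. The original proof
uses these properties tacitly, and the theorem is false if either is omitted. A
short complement identifies our value functions with pointwise ones.
\end{abstract}

\noindent{\bf MSC Classification:} 93E20, 60G07, 49L20.

\section{Introduction}

Dynamic programming rests on the exchange of a supremum with an integral. In
stochastic control there are two classical ways to justify it. One may choose a
nearly optimal control at each point and assemble these choices by a measurable
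selection theorem. Or one may observe that any two controls can be combined into
one that does as well as both, and then pass to a monotone limit. The second way
is the lattice method of Striebel \cite{str} and El Karoui \cite{elk}.

In credit risk, the controller observes a reference filtration $\F$ together with
default times and their marks as they occur. The resulting filtration $\G$ is a
progressive enlargement of $\F$, see \cite{jeu}, and one often assumes that the
defaults have a conditional density given $\F$, see \cite{ejj}. Following the
single default study \cite{jp}, Pham \cite[Theorem 4.1]{pham} obtained the value
of a control problem in $\G$ from a backward induction of problems in $\F$. This
result underlies the BSDE approach of \cite{jkp}. Its proof goes through a
splitting formula for $\G$-processes, a computation of their projections on $\F$,
a recursion for expectations, and a measurable selection of
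$\varepsilon$-optimal controls. The later variants \cite{jiao,bz,gou} also rely on
measurable selection.

Our aim is to replace this chain by one application of Tonelli's theorem and one
monotone limit. The lattice method does not apply on the sample space $\Omega$
alone, since the recursion integrates a continuum of value functions, one for each
possible next default. It does apply once the default history $h$ is made part of
the sample point: the set of $(\omega,h)$ on which one control beats another is
known at the last default, so the controller can switch on it. The method itself
is classical. So is the device of evaluating value functions at random states,
which is developed systematically in conditional analysis, see \cite{jkz}. What we
contribute is their use on this product space.

The statement in \cite{pham} needs two clarifications. First, it allows arbitrary
separable sets of admissible controls, and in that generality it is false
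(Example \ref{exP}). Its proof takes for granted that a continuum of controls can
be pasted into an admissible control with the pasted gain. We assume this for two
controls only, and we drop separability. Second, it substitutes a random state
into a value function that is defined, for each state, only up to a null set. We
define the value at random states directly, and then show that it agrees with the
substituted function in the setting that the selection argument presupposes. Only
this last comparison calls for a selection theorem. The gains are nonnegative and
merely measurable, as in \cite{pham}, and no continuity, integrability or
immersion property is required.

Section 2 sets up the enlargement and Section 3 the control problem. The theorem
and its proof occupy Section 4. Section 5 treats pointwise value functions, and
the examples of Section 6 show why the hypotheses are there.

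\section{Successive random times and default histories}

Let $(\Omega,\Gc,\P)$ carry a filtration $\F=(\Fc_t)_{t\ge0}$ satisfying the usual
conditions, random times $\tau_1\le\dots\le\tau_n$, and marks
$\zeta_1,\dots,\zeta_n$ in a Borel subset $E$ of a Euclidean space. Put $\tau_0=0$
and $\tau_{n+1}=\infty$. We fix a horizon $T\in(0,\infty)$ and a $\sigma$-finite
measure $\eta$ on $E$. Nonnegative quantities may be infinite, and
$0\cdot\infty=0$.

A \emph{history} of length $k$ is a point $h=(\theta_1,e_1,\dots,\theta_k,e_k)$
with $0\le\theta_1\le\dots\le\theta_k\le T$ and $e_i\in E$. Histories of length
$k$ form a set $H_k$, and $H_0$ is a single point with $\theta_0=0$. On
$\{\tau_k\le T\}$ the observed history is
$\hh_k=(\tau_1,\zeta_1,\dots,\tau_k,\zeta_k)$. We write the elements of $H_{k+1}$
as $(h,z)$ with $z=(\theta_{k+1},e_{k+1})$, and set
\[
m(h,dz)=1_{\theta_k<\theta_{k+1}\le T}\,d\theta_{k+1}\,\eta(de_{k+1}).
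\]
A $\sigma$-finite measure $\nu$ on $H_k$ gives the $\sigma$-finite measure
$\nu m=\nu(dh)m(h,dz)$ on $H_{k+1}$. Let $\lambda_0$ be the unit mass on $H_0$ and
$\lambda_{k+1}=\lambda_km$. By Tonelli's theorem, an inequality between measurable
functions on $\Omega\times H_k$ holds $\P\otimes\nu$-a.e.\ if and only if it holds
a.s.\ for $\nu$-a.e.\ $h$. We use this without further mention.

Let $\Oc(\F)$ and $\Pc(\F)$ be the optional and predictable $\sigma$-algebras. We
denote by $\Oc^k_\F$ and $\Pc^k_\F$ the sets of indexed processes $Y_t(\omega,h)$
measurable for $\Oc(\F)\otimes\Bc(H_k)$ and $\Pc(\F)\otimes\Bc(H_k)$ respectively.
The density hypothesis is that of \cite{pham}.

\medskip\noindent{\bf (DH)} There is a nonnegative map $\gamma_t(\omega,\theta,e)$,
measurable for the product of $\Oc(\F)$ and the Borel sets, such that for each $t$
the conditional law of $(\tau_i,\zeta_i)_{i\le n}$ given $\Fc_t$ has density
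$\gamma_t$ with respect to $\prod_i d\theta_i\,\eta(de_i)$ on
$\{0\le\theta_1\le\dots\le\theta_n\}\times E^n$.

\medskip\noindent
Put $\gamma^n=\gamma$. For $k<n$, let $\gamma^k_t(h)$ be the integral of
$\gamma_t$ in the last $n-k$ times and marks over
$\{t<\theta_{k+1}\le\dots\le\theta_n\}$. For $t\le T$ and every nonnegative
$\Fc_t\otimes\Bc(H_k)$-measurable $Y$, we then have
\begin{equation}\label{dens}
\E\big[Y(\hh_k)1_{\tau_k\le t<\tau_{k+1}}\big]
=\E\int_{H_k}Y(h)\,\gamma^k_t(h)\,1_{\theta_k\le t}\,\lambda_k(dh).
\end{equation}
For $Y$ the indicator of a rectangle this is {\bf (DH)}, and both sides are
measures in $Y$.

The information at the $k$-th default is the $\sigma$-algebra $\Hc_k$ on
$\Omega\times H_k$ whose measurable functions are the maps
$(\omega,h)\mapsto Y_{\theta_k}(\omega,h)$ with $Y\in\Oc^k_\F$. It contains the
Borel sets of $H_k$ and is contained in $\Fc_T\otimes\Bc(H_k)$. The sections of
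its measurable functions at a given $h$ are $\Fc_{\theta_k}$-measurable. The next
lemma is standard, see \cite{sy}, and serves only to fix measurable versions.

\begin{Lemma}\label{lem}
Let $k\ge1$ and let $Y\ge0$ be $\Fc_T\otimes\Bc(H_k)$-measurable. There is an
$\Hc_k$-measurable function $\E_k[Y]\ge0$ such that
$\E_k[Y](h)=\E[Y(h)\mid\Fc_{\theta_k}]$ a.s.\ for every $h$.
\end{Lemma}

\begin{proof}
For $Y=Z(\omega)g(h)$ with bounded factors, take $M_{\theta_k}g(h)$, where $M$ is
the right-continuous martingale $\E[Z\mid\Fc_t]$. The existence of an
$\Hc_k$-measurable version is preserved by linear combinations of bounded
functions and by increasing limits (take the $\limsup$ of the versions). The
monotone class theorem concludes, and we keep the positive part.
\end{proof}

As in \cite{pham}, the initial value is a number, so $\E_0$ will denote the plain
expectation. We also recall the basic fact on essential suprema
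\cite[Proposition VI-1-1]{nev}.

\medskip\noindent{\bf (ES)} On a $\sigma$-finite measure space, every nonempty
family of measurable functions with values in $[0,\infty]$ has an essential
supremum, that is, a least a.e.\ upper bound. If the family is stable under
pairwise maxima up to null sets, its essential supremum is the a.e.\ limit of an
a.e.\ nondecreasing sequence of its members.

\section{The control problem}

\subsection{Controls and states}

An admissible control is an element $\alpha=(\alpha^0,\dots,\alpha^n)$ of
$\Ac_\G=\Ac^0_\F\times\dots\times\Ac^n_\F$. Here $\Ac^k_\F$ is a nonempty set of
processes in $\Pc^k_\F$ with values in a Borel subset $A_k$ of a Euclidean space.
The action taken on $(\tau_k,\tau_{k+1}]$ is $\alpha^k_t(\hh_k)$.

An \emph{initial condition} of rank $k$ is an $\Hc_k$-measurable map $\xi$ into
$\R^d$, for instance a constant $x$. To each such $\xi$ and each
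$\alpha^k\in\Ac^k_\F$ the model assigns a process $X^{k,\xi,\alpha^k}\in\Oc^k_\F$
equal to $\xi$ at time $\theta_k$. The jumps are given by
$\Pc(\F)\otimes\Bc(\R^d\times A_k\times E)$-measurable maps $\Gamma^{k+1}$, and
the state just after the next default is
\begin{equation}\label{jump}
\xi^+(h,z)=\Gamma^{k+1}_{\theta_{k+1}}
\big(X^{k,\xi,\alpha^k}_{\theta_{k+1}}(h),\alpha^k_{\theta_{k+1}}(h),e_{k+1}\big).
\end{equation}
This is an element of $\Oc^{k+1}_\F$ evaluated at $\theta_{k+1}$, hence an initial
condition of rank $k+1$. It depends only on $\xi$ and $\alpha^k$. Starting from
$\xi_0=x$ and setting $\xi_{k+1}=\xi_k^+$, we obtain the global state
\[
X^{x,\alpha}_t=X^{k,\xi_k,\alpha^k}_t(\hh_k)\quad\text{on }\{\tau_k\le t<\tau_{k+1}\}.
\]

We now spell out pasting and locality. Both are assumed for $k=1,\dots,n$. A
subset of $\Omega\times H_k$ is also regarded as a subset of $\Omega\times H_j$,
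$j\ge k$, through the first $k$ defaults.

\medskip\noindent{\bf (HP)} For $\alpha,\beta\in\Ac_\G$ and $B\in\Hc_k$, there is
$\bar\alpha\in\Ac_\G$ such that, for all $j\ge k$ and $t>\theta_j$, we have
$\bar\alpha^j_t=\alpha^j_t$ on $B$ and $\bar\alpha^j_t=\beta^j_t$ off $B$.

\medskip\noindent{\bf (HL)} Let $h\in H_k$ and $D\in\Fc_{\theta_k}$. If
$\xi(h)=\tilde\xi(h)$ a.s.\ on $D$, and $\alpha^k_t(h)=\tilde\alpha^k_t(h)$ on $D$
for all $t>\theta_k$, then
$X^{k,\xi,\alpha^k}_t(h)=X^{k,\tilde\xi,\tilde\alpha^k}_t(h)$ a.s.\ on $D$ for
each $t\in[\theta_k,T]$.

\subsection{Controlled diffusions}

Both conditions hold in the typical model of \cite[Section 3.2]{pham}, where
\[
dX^k_t=b^k_t(X^k_t,\alpha^k_t,h)\,dt+\sigma^k_t(X^k_t,\alpha^k_t,h)\,dW_t,
\qquad t\ge\theta_k,
\]
$W$ is an $\F$-Brownian motion, the coefficients are Lipschitz in the state, and
$\Ac^k_\F$ consists of all $A_k$-valued elements of $\Pc^k_\F$, or of those in an
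$L^p$ space.

Indeed, if $B\in\Hc_k$ then $B\cap\{\theta_k<s\}\in\Fc_s\otimes\Bc(H_k)$ for every
$s$, so that
\[
1_B1_{t>\theta_k}=\lim_{N\to\infty}\sum_{i\ge0}
1_{B\cap\{\theta_k<i/N\}}\,1_{i/N<t\le(i+1)/N}
\]
belongs to $\Pc^k_\F$. The process equal to $\alpha^j$ on $B\cap\{t>\theta_j\}$
and to $\beta^j$ elsewhere is therefore in $\Pc^j_\F$, and it is dominated by
$|\alpha^j|+|\beta^j|$. This gives {\bf (HP)}. For {\bf (HL)}, the factor $1_D$
passes inside stochastic integrals over $(\theta_k,t]$. Localization and
Gronwall's lemma then show that $1_D$ times the difference of the two solutions
vanishes.

\subsection{Gains and value functions}

Let $f^k\ge0$ be $\Oc(\F)\otimes\Bc(\R^d\times A_k\times H_k)$-measurable and
$G^k\ge0$ be $\Fc_T\otimes\Bc(\R^d\times H_k)$-measurable. The value of the global
problem is
\begin{equation}\label{value}
\begin{split}
V(x)=\sup_{\alpha\in\Ac_\G}\sum_{k=0}^n\E\Big[&\int_0^T
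f^k_t\big(X^{x,\alpha}_t,\alpha^k_t(\hh_k),\hh_k\big)1_{\tau_k\le t<\tau_{k+1}}\,dt\\
&+G^k\big(X^{x,\alpha}_T,\hh_k\big)1_{\tau_k\le T<\tau_{k+1}}\Big].
\end{split}
\end{equation}
The controls and gains are given by their components, which already appear in the
statement of \cite[Theorem 4.1]{pham}. We therefore have no use for a splitting
formula. The optional one is in fact delicate, see \cite{song}.

With $X=X^{k,\xi,\alpha^k}(h)$, the weighted gain of regime $k$ is
\[
R_k(\xi,\alpha^k)(h)=\int_{\theta_k}^Tf^k_t\big(X_t,\alpha^k_t(h),h\big)\gamma^k_t(h)\,dt
+G^k(X_T,h)\gamma^k_T(h).
\]
The total gain from regime $k$ on is defined by
$\Phi_n(\xi,\alpha)=R_n(\xi,\alpha^n)$ and
\begin{equation}\label{Phi}
\Phi_k(\xi,\alpha)(h)=R_k(\xi,\alpha^k)(h)+\int\Phi_{k+1}(\xi^+,\alpha)(h,z)\,m(h,dz).
\end{equation}
It is $\Fc_T\otimes\Bc(H_k)$-measurable and depends on $\alpha$ only through
$\alpha^k,\dots,\alpha^n$. For a $\sigma$-finite measure $\nu$ on $H_k$, we set
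\[
J_k(\xi,\alpha)=\E_k[\Phi_k(\xi,\alpha)],\qquad
V^\nu_k(\xi)=\esssup_{\alpha\in\Ac_\G}J_k(\xi,\alpha),
\]
the essential supremum being taken in $(\Omega\times H_k,\Hc_k,\P\otimes\nu)$. For
the Dirac mass $\nu=\delta_h$ this is the usual essential supremum under $\P$ at
the fixed history $h$, and we denote it by $V_k(\xi,h)$. For $k=0$ it is an
ordinary supremum, denoted by $V_0(x)$.

\section{$\F$-decomposition of the value function}

\begin{Theorem}\label{thm}
Assume {\bf (DH)}, {\bf (HP)} and {\bf (HL)}. Then $V(x)=V_0(x)$ for all
$x\in\R^d$. For every initial condition $\xi$ and every $\sigma$-finite measure
$\nu$ of the appropriate rank, we have $\P\otimes\nu$-a.e.
\begin{align}
V^\nu_n(\xi)&=\esssup_{\alpha^n\in\Ac^n_\F}\E_n\big[R_n(\xi,\alpha^n)\big],\label{Vn}\\
V^\nu_k(\xi)&=\esssup_{\alpha^k\in\Ac^k_\F}\E_k\Big[R_k(\xi,\alpha^k)
+\int V^{\nu m}_{k+1}(\xi^+)(h,z)\,m(h,dz)\Big],\qquad 0\le k<n.\label{Vk}
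\end{align}
\end{Theorem}

\begin{Remark}
Take $\xi=x$ and $\nu=\delta_h$. For \emph{every} $x\in\R^d$ and \emph{every}
$h\in H_k$, the theorem gives a.s.
\begin{equation}\label{explicit}
\begin{split}
V_k(x,h)=\esssup_{\alpha^k\in\Ac^k_\F}\E\Big[&\int_{\theta_k}^T
f^k_t(X^{k,x}_t,\alpha^k_t,h)\gamma^k_t(h)\,dt+G^k(X^{k,x}_T,h)\gamma^k_T(h)\\
&+\int_{\theta_k}^T\!\!\int_E
V_{k+1}\big(\Gamma^{k+1}_{s}(X^{k,x}_{s},\alpha^k_{s},e),h,s,e\big)\,\eta(de)\,ds
\,\Big|\,\Fc_{\theta_k}\Big],
\end{split}
\end{equation}
with no last term for $k=n$ and no conditioning for $k=0$. These are the formulas
of \cite[Theorem 4.1]{pham}. The last integrand stands for
$V^{\delta_hm}_{k+1}(x^+)$, the value at the random post-jump state, which is
jointly measurable in $(\omega,s,e)$ by construction.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{Step 1: removing the default times.} Apply \eqref{dens} to each term of
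\eqref{value} and integrate in $t$. The expected gain of $\alpha$ becomes
\[
\sum_{k=0}^n\E\int_{H_k}R_k(\xi_k,\alpha^k)\,d\lambda_k=\E[\Phi_0(x,\alpha)],
\]
where the equality is \eqref{Phi} unrolled. Hence $V(x)=V_0(x)$. Formula
\eqref{Vn} is the definition of $V^\nu_n$.

\smallskip\noindent\emph{Step 2: for $k\ge1$, the family
$\{J_k(\xi,\alpha):\alpha\in\Ac_\G\}$ is stable under maxima.}
We first check that $\Phi_k$ is local. Fix $h\in H_k$ and $D\in\Fc_{\theta_k}$.
Suppose that $\xi(h)=\tilde\xi(h)$ a.s.\ on $D$, and that for each $j\ge k$ the
components $\alpha^j$ and $\tilde\alpha^j$ agree on $D$ after $\theta_j$, along
all histories extending $h$. By {\bf (HL)}, the two gains $R_k$ at $h$ agree a.s.\
on $D$, and so do the two post-jump states \eqref{jump} at each $(h,z)$ with
$\theta_{k+1}>\theta_k$. Since $D\in\Fc_{\theta_{k+1}}$, backward induction in
\eqref{Phi} gives $\Phi_k(\xi,\alpha)(h)=\Phi_k(\tilde\xi,\tilde\alpha)(h)$ a.s.\
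on $D$.

Now take $\alpha,\beta\in\Ac_\G$, and let $\bar\alpha$ be their pasting along
\[
B=\{J_k(\xi,\alpha)\ge J_k(\xi,\beta)\}\in\Hc_k .
\]
Apply locality to the section of $B$ at $h$ and to its complement, and condition
on $\Fc_{\theta_k}$. For every $h$ we get, a.s.,
\[
J_k(\xi,\bar\alpha)=1_BJ_k(\xi,\alpha)+1_{B^c}J_k(\xi,\beta)
=\max\big(J_k(\xi,\alpha),J_k(\xi,\beta)\big).
\]

\smallskip\noindent\emph{Step 3: monotone convergence.} Fix $k<n$, $\nu$, $\xi$
and $\alpha^k$. This fixes $\xi^+$. For $\Hc_{k+1}$-measurable $Y\ge0$, put
\[
\Psi(Y)=\E_k\Big[R_k(\xi,\alpha^k)+\int Y(h,z)\,m(h,dz)\Big].
\]
The map $\Psi$ carries $\P\otimes\nu m$-a.e.\ inequalities and nondecreasing
limits to $\P\otimes\nu$-a.e.\ ones. By \eqref{Phi}, Tonelli's theorem and
$\Fc_{\theta_k}\subset\Fc_{\theta_{k+1}}$, every $\beta\in\Ac_\G$ with
$\beta^k=\alpha^k$ satisfies
\[
J_k(\xi,\beta)=\Psi\big(J_{k+1}(\xi^+,\beta)\big)\le\Psi\big(V^{\nu m}_{k+1}(\xi^+)\big).
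\]
By Step 2 and {\bf (ES)}, there are controls $\beta_i$ with
$J_{k+1}(\xi^+,\beta_i)\uparrow V^{\nu m}_{k+1}(\xi^+)$ a.e. We may replace their
$k$-th components by $\alpha^k$, because $\Ac_\G$ is a product and
$J_{k+1}(\xi^+,\cdot)$ ignores that component. Then
$J_k(\xi,\beta_i)\uparrow\Psi(V^{\nu m}_{k+1}(\xi^+))$, and so
\[
\esssup_{\beta\in\Ac_\G,\ \beta^k=\alpha^k}J_k(\xi,\beta)
=\Psi\big(V^{\nu m}_{k+1}(\xi^+)\big).
\]
The essential supremum over $\alpha^k$ gives \eqref{Vk}.
\end{proof}

\section{The case of pointwise value functions}

One may wish to read the integrand of \eqref{explicit} as the result of
substituting the post-jump state into one function of $(\omega,x,h)$. Prescribing
that function a.s.\ for each $(x,h)$ does not determine the result: if $\xi$ has
no atoms, $1_{x=\xi(\omega)}$ vanishes a.s.\ for each $x$ but equals $1$ at
$x=\xi$.

The proof in \cite{pham} uses two properties of the substituted function: it
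dominates each $J_{k+1}(\xi^+,\alpha)$, and it is approached a.e.\ by such gains.
These properties characterize the essential supremum. Thus any function for which
that proof is valid yields the integrand of Theorem \ref{thm}. For completeness we
construct such a function, under the following form of what the selection step of
\cite{pham} presupposes.

\medskip\noindent{\bf (HS)} For each $k\ge1$ there are a Souslin metric space $U$
and an $\Fc_T\otimes\Bc(H_k\times\R^d\times U)$-measurable $\varphi\ge0$ with the
following property. For all $\xi$ and $\nu$, every member of either family
\[
\{\Phi_k(\xi,\alpha):\alpha\in\Ac_\G\},\qquad
\{\varphi(\cdot,\xi,u):\ u:\Omega\times H_k\to U\text{ is }\Hc_k\text{-measurable}\}
\]
is a $\P\otimes\nu$-a.e.\ limit of a sequence from the other.

\medskip\noindent
With $U=\Ac_\G$, this expresses that the gain is jointly measurable and that
controls can be pasted along any measurable choice
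$(\omega,h)\mapsto\alpha^{\omega,h}$. We use the projection and selection theorem
\cite[Theorems III.22 and III.23]{cv}: if $(M,\mathcal M,\mu)$ is $\sigma$-finite
and $C\in\mathcal M\otimes\Bc(U)$, then the projection of $C$ on $M$ is measurable
for the completion of $\mu$, and some measurable $u:M\to U$ satisfies
$(y,u(y))\in C$ for a.e.\ $y$ in that projection. For countable $U$ this is
elementary. The argument below is the usual one for integral functionals, see
\cite{roc}.

\begin{Proposition}\label{prop}
Assume in addition {\bf (HS)}. There are functions $v_k(\omega,x,h)$,
$1\le k\le n$, such that for all $\xi$ and $\nu$,
\[
v_k\big(\omega,\xi(\omega,h),h\big)=V^\nu_k(\xi)(\omega,h)\qquad\P\otimes\nu\text{-a.e.}
\]
Consequently, with $v_0=V$, the functions $v_k$ satisfy \eqref{explicit} for all
$x$ and $h$, the post-jump state being literally substituted into $v_{k+1}$.
\end{Proposition}

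\begin{proof}
Run the proof of Lemma \ref{lem} from products $Z(\omega)g(h,x,u)$. It gives an
$\Hc_k\otimes\Bc(\R^d\times U)$-measurable $\bar\varphi$ such that
$\bar\varphi(\cdot,\xi,u)$ is a version of $\E_k[\varphi(\cdot,\xi,u)]$ for all
$\Hc_k$-measurable $\xi$ and $u$. Set
$v_k(\omega,x,h)=\sup_{u\in U}\bar\varphi(\omega,h,x,u)$, and write $v_k(\xi)$ for
the substituted function.

By {\bf (HS)} and Fatou's lemma, $J_k(\xi,\alpha)\le v_k(\xi)$ a.e.\ for each
$\alpha$. Since $V^\nu_k(\xi)$ is a limit of such gains, $V^\nu_k(\xi)\le v_k(\xi)$
a.e. In the same way, $\bar\varphi(\cdot,\xi,u)\le V^\nu_k(\xi)$ a.e.\ for each
measurable $u$. By the selection theorem, the set
$\{(\omega,h,u):\bar\varphi(\omega,h,\xi(\omega,h),u)>V^\nu_k(\xi)(\omega,h)\}$
must then have a null projection. That projection is $\{v_k(\xi)>V^\nu_k(\xi)\}$.

For the last assertion, use the identity with $\delta_h$ at rank $k$ and with
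$\delta_hm$ at rank $k+1$, the integral being taken for the completed measure.
\end{proof}

\section{Examples on the role of the hypotheses}

Take $n=T=1$, a single mark of mass one, $\F$ generated by the null sets, and
$\tau_1$ uniform on $[0,1]$. Let $\Ac^0_\F$ be a singleton,
$\Gamma^1(x,a,e)=x$, and $f^0=G^0=G^1=0$. The state starts from $0$ and is
constant unless otherwise stated. Writing $\theta=\theta_1$, the criterion is
\[
\E\int_0^1\!\int_\theta^1f^1\big(X^1_t(\theta),\alpha^1_t(\theta),\theta\big)\,dt\,d\theta .
\]
In the first three examples $f^1\le1$, and for each $\theta$ some constant control
achieves $f^1=1$ after $\theta$. The pointwise recursion thus gives
$V_1(0,\theta)=1-\theta$ and predicts the value $1/2$.

\begin{Example}[Pasting]\label{exP}
Let $\Ac^1_\F$ consist of the two constants $0$ and $1$. Let $f^1=1$ if
$a=1_{\theta>1/2}$, and $f^1=0$ otherwise. The two controls earn $3/8$ and $1/8$,
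so $V(0)=3/8$. All the hypotheses printed in \cite{pham} hold, as does {\bf (HL)},
and no question of versions arises. Only {\bf (HP)} fails.
\end{Example}

\begin{Example}[Locality]
Admit all $\{0,1\}$-valued elements of $\Pc^1_\F$, and let
$X^{1,\xi,\alpha^1}_t(\theta)=\xi+(t-\theta)c$, where
$c=\E\int_0^1\int_0^1\alpha^1_s(r)\,ds\,dr$. Let $f^1=1$ if
$1_{x>0}=1_{\theta>1/2}$, and $f^1=0$ otherwise. A control earns $3/8$ if $c=0$
and $1/8$ if $c>0$, so again $V(0)=3/8$. Here {\bf (HP)} holds and {\bf (HL)}
fails.
\end{Example}

\begin{Example}[Pointwise values]
Admit the elements of $\Pc^1_\F$ that take finitely many values in $[0,1]$, and
let $f^1=1_{a=\theta}$. Then {\bf (HP)} and {\bf (HL)} hold, and every control
earns $0$. Theorem \ref{thm} gives the correct value, since
$V_1^{\lambda_1}(0)=0$, while the pointwise recursion does not. Proposition
\ref{prop} therefore needs a condition such as {\bf (HS)}.
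\end{Example}

\begin{Example}[Projections]
Admit all $[0,1]$-valued elements of $\Pc^1_\F$, and let $f^1=1_C(\theta,a)$ for a
Borel set $C\subset[0,1]^2$. Then $V_1(0,\theta)$ equals $1-\theta$ on the
projection of $C$ and $0$ elsewhere. Merely to integrate this pointwise function,
one must know that projections of Borel sets are Lebesgue measurable. The
projection theorem thus belongs to the pointwise reading, and Theorem \ref{thm}
shows that the computation of $V$ by backward induction does not depend on it.
\end{Example}

\end{document}
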